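\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\cH}{\mathcal H}
\newcommand{\cE}{\mathcal E}
\newcommand{\Rm}{\mathrm{Rm}}
\newcommand{\Ca}{\mathrm{Ca}}
\newcommand{\Aut}{\mathrm{Aut}_0}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\uS}{\underline S}
\newcommand{\ddb}{\sqrt{-1}\,\partial\bar\partial}

\title{A forward regularity estimate and convergence of the Calabi flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Li, Wang and Zheng on the convergence of
global Calabi flows on extremal K\"ahler surfaces. Their backward regularity
theory is replaced by a pointwise differential inequality and the intermediate
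value theorem. No blow-up analysis, harmonic radius or local stability theorem is
needed. The same proof gives their theorem in higher dimension under a scalar
curvature bound.
\end{abstract}

\tableofcontents

\section{Introduction}

E.~Calabi \cite{Ca1} proposed to find canonical metrics in a K\"ahler class by
minimizing the energy
\[
\Ca(g)=\int_M(S-\uS)^2\,dV_g ,
\]
where $S$ is the scalar curvature and $\uS$ is its mean. The critical points are
the extremal metrics, and the associated evolution equation is the Calabi flow
\begin{equation}\label{flow}
\frac{\partial}{\partial t}g_{i\bar j}=S_{,i\bar j}.
\end{equation}
According to the conjectural picture of S.K.~Donaldson \cite{Do}, if the class
contains an extremal metric, then global solutions should approach it modulo
automorphisms. H.Z.~Li, B.~Wang and K.~Zheng \cite{LWZ} proved this on surfaces,
for all solutions which can be deformed to the extremal one through global
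solutions. The purpose of this paper is to give a simpler proof.

Throughout, $(M^n,\omega,J)$ is a compact connected extremal K\"ahler manifold and
$\Aut=\Aut(M,J)$. We identify K\"ahler metrics with their K\"ahler forms. Let
$\cH$ be the space of smooth K\"ahler metrics in $[\omega]$. As in \cite{LWZ},
paths in $\cH$ are continuous in a fixed H\"older topology of sufficiently high
order. Let $X=g^{i\bar j}S_{,\bar j}\,\partial_i$ be the holomorphic vector field
defined by $\omega$, and let $\sigma_t\in\Aut$ be the flow of $\re X$. Then
$\sigma_t^*\omega$ solves \eqref{flow}. For any solution $g(t)$ of \eqref{flow},
the \emph{modified Calabi flow} is $\tilde g(t)=\sigma_{-t}^*g(t)$. It satisfies
\[
\frac{\partial}{\partial t}\tilde g_{i\bar j}
=S_{,i\bar j}-(L_{\re X}\tilde g)_{i\bar j},
\]
where the sign of the Lie derivative is the one which makes $\omega$ stationary.

\begin{theorem}[{\cite[Theorem 1.2]{LWZ}}]\label{main}
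Let $n=2$. Among the metrics in $\cH$ whose Calabi flow exists for all $t\ge0$,
let $\mathcal{LH}$ be the path component of $\omega$. For each initial metric in
$\mathcal{LH}$ there is $\varrho\in\Aut$ such that the modified Calabi flow
converges to $\varrho^*\omega$, smoothly at the level of K\"ahler potentials.
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.4]{LWZ}}]\label{high}
Let $n$ be arbitrary and $A>0$. The same conclusion holds for each initial metric
which is joined to $\omega$ by a path of metrics in $\cH$ whose Calabi flows exist
for all $t\geq 0$ and satisfy $|S|\le A$.
\end{theorem}

The proof of Theorem~\ref{main} in \cite{LWZ} adapts a deformation argument of
G.~Tian and X.H.~Zhu \cite{TZ}. A local stability theorem shows that convergence
is an open condition. For closedness, one examines the first time at which a flow
comes near the extremal metrics. Nothing is known about the geometry before that
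time, so regularity has to be propagated backward. This is the main technical step.
It is carried out with the harmonic radius, point picking, and Cheeger--Gromov
limits of rescaled flows.

We avoid first entry times altogether. We fix one late time interval, call it
$[0,\tau]$, and assign to each flow of the family the number
\[
W=\inf_{h\ \mathrm{extremal}}\ \max_{M\times[0,\tau]}\
t\left(|h|_{g(t)}^2+|\Gamma_{g(t)}-\Gamma_h|_{g(t)}^4+|\Rm|_{g(t)}^2\right).
\]
A bound for $W$ controls the whole interval, so ordinary forward smoothing
applies. We show that $W<2$ implies $W\le1$. Since $W$ is continuous along the
family and is at most $1$ for the extremal flow, it is at most $1$ for every flow
of the family. This gives uniform curvature bounds, from which convergence follows.

The outside results we use are listed in Section~\ref{prelim}. All were published
independently of \cite{LWZ}, and none of them bounds the curvature of a Calabi flow
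or asserts its smooth convergence. No result due to \cite{LWZ} is used, but we keep
several ideas from that paper: the deformation of the initial metric, the
interpolation from $S$ to its derivatives, and the identification of the limit by
uniqueness and distance monotonicity. Lemma~\ref{energy} is X.X.~Chen's argument
for the lower bound of the Calabi energy \cite{Ch2} with the remainder retained,
together with an argument of J.~Streets \cite{St3} and W.Y.~He \cite{He}. The
quantity $|\Gamma_g-\Gamma_h|^2_g$ comes from Calabi's third order estimate.
Time-weighted curvature bounds are familiar from pseudolocality \cite{Pe,St4}, and
self-improving bounds along a path from the work of K.~Uhlenbeck \cite{Uh}.

We know of two closely related later results. Li, L.W.~Zhang and Zheng \cite{LZZ}
use estimates of Chen--Cheng type to prove convergence when $S$ is bounded in
$L^p$, $p>n$, and the initial metric is invariant under $\operatorname{Im}X$. On
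surfaces with a constant scalar curvature metric, Li and Wang \cite{LW} carry a
Sobolev bound along paths of small Calabi energy and deduce global existence. Their
use of continuity is akin to ours, but it concerns a different quantity.
Theorem~\ref{main} assumes no scalar curvature bound, no symmetry, and not that
$X=0$.

Section 2 contains the estimates. Section 3 proves Theorems~\ref{main}
and~\ref{high} together. Section 4 comments on the hypotheses.

\section{Regularity estimates}

\subsection{Preliminaries}\label{prelim}

We represent $\omega_\varphi=\omega+\ddb\varphi\in\cH$ by the potential normalized
by $\sum_{j=0}^n\int_M\varphi\,\omega^j\wedge\omega_\varphi^{n-j}=0$. Since
$\Delta_\omega\varphi=\operatorname{tr}_\omega\omega_\varphi-n$, smooth convergence
of metrics is equivalent to smooth convergence of these potentials. The flow
\eqref{flow} becomes $\dot\varphi=S-\uS$, and $\Ca$ is nonincreasing along it. The
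K-energy is defined by $K(0)=0$ and $\delta K=-\int_M\delta\varphi\,(S-\uS)\,dV$,
so $\frac{d}{dt}K=-\Ca$ along the flow. Let $d$ be the length distance of
Mabuchi's metric $\int_M(\delta\varphi)^2dV$ on $\cH$. It is invariant under
$\Aut$. We use the following facts.

\begin{enumerate}
\item[(A)] \emph{Continuous dependence} (the local theory, see \cite{CH}). If
$g_s(t)$, $s\in[0,1]$, are global Calabi flows whose initial metrics form a path in
$\cH$, then $(s,t)\mapsto g_s(t)$ is continuous in the $C^2$ topology of metrics.

\item[(B)] \emph{Shi-type estimates} (Streets \cite{St1}). If a Calabi flow
satisfies $|\Rm|\le\Lambda$ on $M\times[0,T]$, then at time $T$
\[
|\nabla^k\Rm|\le C(n,k)\,(\Lambda+T^{-1/2})^{1+k/2}.
\]

\item[(C)] \emph{Convexity of the K-energy.} The distance $d$ separates points. For
any potentials $\varphi_0,\varphi_1$ there is a bounded function $v$ such that
\begin{gather*}
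\sup|v|\le\sup|\varphi_1-\varphi_0|,\qquad
\int_Mv^2\,dV_{\varphi_0}=d(\varphi_0,\varphi_1)^2,\\
K(\varphi_0)-K(\varphi_1)\le\int_Mv\,(S_{\varphi_0}-\uS)\,dV_{\varphi_0}.
\end{gather*}
Here $v$ is the initial velocity of Chen's weak geodesic \cite{Ch1}. The first
relation is the comparison principle. For the second see \cite{Ch1} and
\cite[Theorem 1]{Da}, and for the third see \cite[Theorem 1.1 and Lemma 3.5]{BB}.

\item[(D)] \emph{Distance monotonicity} (Calabi--Chen \cite{CC}; for two arbitrary
smooth solutions see \cite{St2,St3}). The distance between two Calabi flows is
nonincreasing. The same therefore holds for modified flows.

\item[(E)] \emph{Uniqueness} (\cite{BB}). The set of extremal metrics in $\cH$ is
$\cE=\{\varrho^*\omega:\varrho\in\Aut\}$.

\item[(F)] \emph{Calabi's decomposition} (\cite{Ca2}). Every holomorphic vector
field is a finite sum of holomorphic fields $Z_\lambda$ with
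$[X,Z_\lambda]=\lambda Z_\lambda$ and $\lambda\ge0$.
\end{enumerate}

\subsection{Estimates based on the Calabi energy}

\begin{lemma}\label{energy}
There is a constant $L_0=L_0(\omega)$ such that every $g\in\cH$ satisfies
\begin{equation}\label{tail}
\int_M(|S|-L_0)_+^2\,dV_g\le\Ca(g)-\Ca(\omega).
\end{equation}
Moreover, every Calabi flow $\varphi(t)$ in $\cH$ satisfies
\begin{equation}\label{decay}
0\le\Ca(\varphi(t))-\Ca(\omega)\le
\frac{K(\varphi(0))+\sqrt{\Ca(\omega)}\;d(0,\varphi(0))}{t}.
\end{equation}
\end{lemma}

\begin{proof}
Put $a=\sqrt{\Ca(\omega)}$ and $b=\sup|S_\omega-\uS|$. The potential $\psi_t$ of
the Calabi flow $\sigma_t^*\omega$ has $\dot\psi_t=\sigma_t^*(S_\omega-\uS)$. Hence
\[
\sup|\psi_t|\le bt,\qquad d(0,\psi_t)\le at,\qquad K(\psi_t)=-a^2t .
\]
Apply (C) with $\varphi_0$ the potential of $g$ and $\varphi_1=\psi_t$, and set
$w=v/t$. As $t\to\infty$,
\[
\sup|w|\le b+o(1),\quad \int_Mw^2dV_g\le a^2+o(1),\quad
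\int_Mw(S-\uS)\,dV_g\ge a^2-o(1).
\]
Expanding the square, we get $\int_M(S-\uS-w)^2dV_g\le\Ca(g)-a^2+o(1)$. This gives
\eqref{tail} with $L_0=|\uS|+b$, and in particular the first inequality in
\eqref{decay}.

Next apply (C) with $\varphi_0=\psi_t$ and $\varphi_1=\varphi(t)$. By the
Cauchy--Schwarz inequality and (D),
\[
\int_0^t\big(\Ca(\varphi(t'))-a^2\big)dt'-K(\varphi(0))
=K(\psi_t)-K(\varphi(t))\le a\,d(0,\varphi(0)).
\]
The integrand is nonincreasing, so \eqref{decay} follows.
\end{proof}

\subsection{A relative regularity scale}

\begin{definition}
For $g\in\cH$ and $h\in\cE$, let $\Theta=\Gamma_g-\Gamma_h$ be the difference of
the Levi-Civita connections. Define a smooth function on $M$ by
\[
U(g,h)=|h|_g^2+|\Theta|_g^4+|\Rm_g|_g^2 .
\]
\end{definition}

All norms are Riemannian. Each term scales in $g$ like
$(\text{length})^{-4}$, that is, like the inverse of time. Note that
$U(\varrho^*g,\varrho^*h)=U(g,h)\circ\varrho$ for $\varrho\in\Aut$. The first two
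terms rule out collapsing.

\begin{lemma}\label{volume}
There is $\kappa=\kappa(\omega)\in(0,1)$ such that, if $U(g,h)\le r^{-4}$ on $M$,
then
\[
\operatorname{Vol}_gB_g(x,\ell)\ge\kappa\,\ell^{2n}
\qquad\text{for all }x\in M,\ 0<\ell\le\kappa r.
\]
\end{lemma}

\begin{proof}
Write $dV_g=e^FdV_h$. Then $dF$ is a trace of $\Theta$, so
\begin{equation}\label{basic}
h\le r^{-2}g,\qquad|\Theta|_g\le r^{-1},\qquad|dF|_g\le\sqrt{2n}\;r^{-1}.
\end{equation}
Let $E=\{V\in T_xM:|V|_g<\ell/2\}$. For $0\ne V\in E$, let
$\gamma:[0,1]\to M$ be the $h$-geodesic with $\gamma'(0)=V$. Since
$\nabla^g_{\gamma'}\gamma'=\Theta(\gamma',\gamma')$, the function $1/|\gamma'|_g$
is $r^{-1}$-Lipschitz. Thus $1/|\gamma'|_g>2/\ell-1/r>1/\ell$. It follows that
$\exp_x^h(E)\subset B_g(x,\ell)$, and on this ball $F\ge F(x)-\sqrt{2n}$.

By \eqref{basic}, $E$ lies in the $h$-ball of radius $\kappa$ in $T_xM$. As $h$ is
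isometric to $\omega$, the map $\exp^h_x$ is injective there, with $h$-Jacobian at
least $1/2$, provided $\kappa=\kappa(\omega)$ is small. The volume of $E$ with
respect to $h_x$ is $c_ne^{-F(x)}\ell^{2n}$. Therefore
$\operatorname{Vol}_gB_g(x,\ell)\ge\frac12c_ne^{-\sqrt{2n}}\ell^{2n}$, and we
decrease $\kappa$ if necessary.
\end{proof}

\begin{lemma}\label{compact}
Suppose $g_i\in\cH$ and $h_i\in\cE$ satisfy $U(g_i,h_i)\le\Lambda$ and
$|\nabla^k\Rm_{g_i}|\le\Lambda_k$ for every $k$, with constants independent of $i$.
\begin{enumerate}
\item[(1)] If $h_i=\omega$ for all $i$, then a subsequence of $g_i$ converges
smoothly in $\cH$.
\item[(2)] If $\Ca(g_i)\to\Ca(\omega)$, then there are $\varrho_i\in\Aut$ such that
$\varrho_i^*g_i\to\omega$ smoothly along a subsequence.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Write $g=g_i$. The total volume is fixed, so Lemma~\ref{volume} bounds the
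diameter of $g$. The function $F$ vanishes somewhere, hence is bounded by
\eqref{basic}. Together with $\omega\le\Lambda^{1/2}g$, this shows that $g$ is
uniformly equivalent to $\omega$. The bound for $\Theta$ is then a $C^1$ bound for
$g$. In fixed holomorphic charts,
\[
g^{p\bar q}\partial_p\partial_{\bar q}\,g_{a\bar b}
=-R_{a\bar b}+g^{p\bar q}g^{c\bar e}\,\partial_pg_{a\bar e}\,\partial_{\bar q}g_{c\bar b}.
\]
The right side is bounded, so the $W^{2,p}$ estimate bounds $g$ in $C^{1,\alpha}$.
If $g$ is bounded in $C^{k,\alpha}$, $k\geq1$, then the covariant bounds control
$R_{a\bar b}$ in $C^k$. The right side is then bounded in $C^{k-1,\alpha}$, and the
Schauder estimate bounds $g$ in $C^{k+1,\alpha}$. This proves (1).

(2) After pulling back by automorphisms, we may assume $h_i=\omega$. The limit
given by (1) minimizes $\Ca$, by \eqref{tail}. So it is extremal, and (E) applies.
\end{proof}

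\subsection{Forward regularity improvement}

For a Calabi flow $\{g(t),\,0\le t\le\tau\}$ in $\cH$, set
\[
W(g)=\inf_{h\in\cE}\ \max_{M\times[0,\tau]}\ t\,U(g(t),h).
\]
If $W(g)<2$, then $|\Rm|\le2t^{-1/2}$ on $M\times[t/2,t]$ for each $t\in(0,\tau]$.
So (B) gives
\begin{equation}\label{shi}
|\nabla^k\Rm|_{g(t)}\le C(n,k)\,t^{-(k+2)/4},\qquad 0<t\le\tau,\quad k\ge0.
\end{equation}
The following proposition is the heart of the proof.

\begin{proposition}\label{improve}
There is $\epsilon_0=\epsilon_0(\omega)>0$ with the following property. For every
$L\ge0$ and every sufficiently small $\tau>0$, depending on $\omega$ and $L$, there
is $\epsilon>0$ such that any Calabi flow $\{g(t),\,0\le t\le\tau\}$ in $\cH$ with
\begin{equation}\label{small}
\sup_{0\le t\le\tau}\int_M(|S|-L)_+^n\,dV_{g(t)}\le\epsilon_0,\qquad
\Ca(g(\tau))\le\Ca(\omega)+\epsilon
\end{equation}
and $W(g)<2$ satisfies $W(g)\le1$.
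\end{proposition}

\begin{proof}
\emph{Step 1. The flow is slow.} We claim that for any $\eta>0$,
\begin{equation}\label{slow}
|\nabla^kS|\le\eta\,t^{-(k+2)/4}\quad\text{on }M\times(0,\tau],\qquad k=2,3,4,
\end{equation}
provided $\epsilon_0$ and $L\sqrt\tau$ are small in terms of $\eta$ and $\omega$.

Fix $t$, and put $r=(t/2)^{1/4}$ and $a_k=r^{k+2}\max_M|\nabla^kS|$. By
\eqref{shi}, $a_k\le C_k$ with $C_k$ depending only on $n$ and $k$. Since
$W(g)<2$, Lemma~\ref{volume} applies to $g(t)$ at scale $r$. Suppose that
$m=a_0-Lr^2$ is positive, and let $c=\min\{\kappa/C_0,\,1/(2C_1)\}$. On the ball of
radius $cmr\le\kappa r$ around a maximum point of $|S|$, the gradient bound gives
$|S|-L\ge m/(2r^2)$. Hence
\[
\epsilon_0\ge\Big(\frac m{2r^2}\Big)^n\kappa\,(cmr)^{2n}=2^{-n}\kappa\,c^{2n}m^{3n}.
\]
So in every case $a_0\le L\sqrt\tau+C(\omega)\,\epsilon_0^{1/(3n)}$.

Landau's inequality $\sup|f'|^2\le4\sup|f|\sup|f''|$ on $\mathbb R$, applied to the
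components of $\nabla^{k-1}S$ in parallel frames along geodesics, gives
$a_k^2\le C(n,k)\,a_{k-1}a_{k+1}$. By induction,
$a_k\le C'(n,k)\,a_0^{1/2^k}$. This proves \eqref{slow}.

\emph{Step 2. Large values of $tU$ cannot decrease.} Let $h$ be \emph{any} element
of $\cE$, and write $U=U(g(t),h)$. By \eqref{flow} and the usual variation formulas,
\[
|\partial_tg|\le C|\nabla^2S|,\quad|\partial_t\Theta|\le C|\nabla^3S|,\quad
|\partial_t\Rm|\le C\big(|\nabla^4S|+|\Rm||\nabla^2S|\big).
\]
Since $h$ does not depend on $t$, there is a dimensional constant $C_*$ with
\[
|\partial_tU|\le C_*\big(|\nabla^2S|\,U+|\nabla^3S|\,U^{3/4}+|\nabla^4S|\,U^{1/2}\big).
\]
Where $tU\ge1$ we have $t^{-1/4}\le U^{1/4}$, so \eqref{slow} gives
$|\partial_tU|\le3C_*\eta\,U/t$. Take $\eta=1/(3C_*)$, and choose $\epsilon_0$ and
$\tau$ according to Step 1. Then
\begin{equation}\label{mono}
\partial_t(tU)=U+t\,\partial_tU\ge0\qquad\text{wherever }tU\ge1 .
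\end{equation}

\emph{Step 3. The final time.} We also require
$\tau\max_MU(\omega,\omega)\le\frac12$, and now fix $\tau$. We claim that, if
$\epsilon$ is small, then some $h\in\cE$ satisfies
\begin{equation}\label{end}
\tau\max_MU(g(\tau),h)\le1 .
\end{equation}
Otherwise there are flows $g_i$ with $W(g_i)<2$ and
$\Ca(g_i(\tau))\to\Ca(\omega)$ for which no such $h$ exists. By \eqref{shi},
Lemma~\ref{compact}(2) applies to $g_i(\tau)$, so
$\varrho_i^*g_i(\tau)\to\omega$ along a subsequence. Then
$h=(\varrho_i^{-1})^*\omega$ satisfies \eqref{end} for large $i$, a contradiction.

Use this $h$ in Step 2. If $tU>1$ at some $(x,t_1)$, then \eqref{mono} forces
$tU>1$ at $(x,\tau)$, contrary to \eqref{end}. Thus $W(g)\le1$.
\end{proof}

\section{Asymptotic behavior of the Calabi flow}

We now prove Theorems~\ref{main} and~\ref{high}. In both cases we are given global
Calabi flows $g_s(t)$, $s\in[0,1]$, whose initial metrics form a path from
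$g_0(0)=\omega$ to the metric $g_1(0)$ under consideration. The numerator in
\eqref{decay} is bounded along this path, so
\begin{equation}\label{uniform}
\Ca(g_s(t))\to\Ca(\omega)\quad\text{as }t\to\infty,\text{ uniformly in }s.
\end{equation}
Moreover, there is a constant $L$ such that
\begin{equation}\label{hyp}
\sup_{s\in[0,1]}\int_M(|S|-L)_+^n\,dV_{g_s(t)}\le\epsilon_0
\quad\text{for all large }t.
\end{equation}
In Theorem~\ref{main} this follows from \eqref{tail} and \eqref{uniform} with
$L=L_0$, because $n=2$. In Theorem~\ref{high} we take $L=A$. From here on the two
proofs are identical.

\subsection{Curvature bounds along the deformation}

Choose $\tau$ and $\epsilon$ as in Proposition~\ref{improve}, with $\tau$ so small
that $\tau\,U(\sigma_t^*\omega,\omega)\le1$ on $M\times[0,\tau]$. By
\eqref{uniform} and \eqref{hyp}, there is $T_0$ such that the flows
$\{g_s(T+t),\,0\le t\le\tau\}$ satisfy \eqref{small} for all $s$ and all
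$T\ge T_0$. Fix such a $T$ and put
\[
f(s)=W\big(g_s(T+\cdot)\big).
\]
Taking $h=\sigma_T^*\omega$, we see that $f(0)\le1$.

The function $f$ is continuous. Indeed, fix $\delta>0$ and write $g=g_s(T+t)$,
$g'=g_{s'}(T+t)$. By (A), as $|s-s'|\to0$ the norms defined by $g$ and $g'$ have
ratio tending to $1$, while $\Gamma_{g'}-\Gamma_g$ and $\Rm_{g'}-\Rm_g$ tend to
$0$, uniformly on $M\times[0,\tau]$. None of this involves $h$. Hence, for
$|s-s'|$ small,
\[
U(g',h)\le(1+\delta)\,U(g,h)+\delta\qquad\text{for all }h\in\cE.
\]
So $f(s')\le(1+\delta)f(s)+\delta\tau$, and the same holds with $s$ and $s'$
exchanged.

By Proposition~\ref{improve}, $f$ takes no value in $(1,2)$. Therefore $f(1)\le1$.
This holds for every $T\ge T_0$. We evaluate at the right endpoint of each time
interval, use \eqref{shi}, and pass to the modified flow
$\tilde g(t)=\sigma_{-t}^*g_1(t)$. For all $t\ge T_0+\tau$ and $k\ge0$ we obtain
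\begin{equation}\label{bounds}
\inf_{h\in\cE}\max_MU(\tilde g(t),h)\le\tau^{-1},\qquad
|\nabla^k\Rm|_{\tilde g(t)}\le\Lambda_k,
\end{equation}
with $\Lambda_k$ independent of $t$.

\subsection{Convergence of K\"ahler potentials}

It remains to show that $\tilde g(t)$ does not drift along $\cE$. An extremal
metric $\varrho^*\omega$ need not be stationary for the modified flow, but its
modified flow does converge. To see this, note that this flow is
\[
\sigma_{-t}^*\varrho^*\sigma_t^*\omega=\varrho_t^*\omega,\qquad
\varrho_t=\sigma_t\circ\varrho\circ\sigma_{-t}.
\]
Since $\Aut$ is connected, $\varrho$ is a finite product of elements
$\exp(\re Z)$ with $Z$ holomorphic. By (F),
\[
\sigma_t\circ\exp(\re Z)\circ\sigma_{-t}
=\exp\Big(\sum_{\lambda\ge0}e^{-\lambda t/2}\re Z_\lambda\Big).
\]
Hence $\varrho_t$ converges in $\Aut$ as $t\to\infty$.

Write $\|g-h\|_h=\max_M|g-h|_h+\max_M|\nabla^hg|_h$, and consider
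\[
\mathcal C=\Big\{g\in\cH:\ \|g-\omega\|_\omega\le\tfrac12,\quad
|\nabla^k\Rm|_g\le\Lambda_k\text{ for all }k\ge0\Big\}.
\]
By Lemma~\ref{compact}(1), $\mathcal C$ is compact in the smooth topology. By (C),
$d$ is continuous and separates points. So there is $\delta_0>0$ such that
\begin{equation}\label{barrier}
g\in\mathcal C,\quad\|g-\omega\|_\omega=\tfrac12
\quad\Longrightarrow\quad d(g,\omega)\ge\delta_0 .
\end{equation}

Let $0<\delta<\delta_0$. By \eqref{uniform}, \eqref{bounds} and
Lemma~\ref{compact}(2), there are $t_1\ge T_0+\tau$ and $h=\varrho^*\omega$ with
\[
\|\tilde g(t_1)-h\|_h<\tfrac12,\qquad d(\tilde g(t_1),h)<\delta .
\]
For $t\ge0$ put $\hat g(t)=(\varrho_t^{-1})^*\tilde g(t_1+t)$. The modified flow is
autonomous, so (D) gives
\begin{equation}\label{near}
d(\hat g(t),\omega)=d\big(\tilde g(t_1+t),\varrho_t^*\omega\big)<\delta .
\end{equation}
The continuous function $\|\hat g(t)-\omega\|_\omega$ starts below $\frac12$. By
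\eqref{bounds}, \eqref{barrier} and \eqref{near}, it never equals $\frac12$. Thus
$\hat g(t)\in\mathcal C$ for all $t\ge0$.

Since $\varrho_t$ converges, the metrics $\tilde g(t_1+t)=\varrho_t^*\hat g(t)$ lie
in a subset of $\cH$ which is compact in the smooth topology. By \eqref{near}, any
two of their limit points as $t\to\infty$ are at distance at most $2\delta$. As
$\delta$ is arbitrary, there is exactly one limit point. So $\tilde g(t)$ converges
smoothly, and so do its normalized potentials. The limit minimizes $\Ca$, by
\eqref{uniform} and \eqref{tail}, and therefore belongs to $\cE$ by (E). This
proves Theorems~\ref{main} and~\ref{high}. \qed

\section{Further discussion}

1. The dimension enters only in the verification of \eqref{hyp}. On a surface, the
exponent $2$ in \eqref{tail} is the scale invariant exponent $n$ needed in Step 1
of Proposition~\ref{improve}.

\medskip\noindent
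2. The constant $\epsilon_0$ does not depend on $L$, and
$(|S|-L)_+^n\le L^{n-p}|S|^p$ for $p>n$. Hence Theorem~\ref{high} remains true, with
the same proof, if $|S|\le A$ is weakened to $\|S\|_{L^p}\le A$ for some $p>n$. The
possibility of using such a bound in the backward regularity theorem is mentioned in
\cite{LWZ}, where it is attributed to Donaldson. See also \cite{LZZ}.

\medskip\noindent
3. We have kept the complex structure fixed. The separate results of \cite{LWZ} on
degenerating complex structures and on finite time singularities are not treated
here.

\end{document}
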